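\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A Lattice Model for Super LLT Polynomials of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a solvable lattice model, with explicit factorized weights, for the super LLT polynomials attached to Uglov's Fock spaces of every level and every charge. At level one it is the ribbon model of Curran, Frechette, Yost-Wolff, Zhang, and Zhang. At higher level it gives a Pieri rule for the Heisenberg operators that requires no straightening of wedges. We also evaluate the braided Cauchy model at every level; the level one case was conjectured by the same authors.
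\end{abstract}

\maketitle

\section{Introduction}

The LLT polynomials of Lascoux, Leclerc, and Thibon \cite{LLT}, together with their supersymmetric extension due to Lam \cite{Lam1}, have three descriptions:
\begin{itemize}
\item as sums over ribbon tableaux,
\item as matrix coefficients of a Heisenberg algebra on the level one Fock space of $U_q(\widehat{\mathfrak{sl}}_n)$, and
\item as partition functions of solvable lattice models.
\end{itemize}

The second description makes sense at every level $\ell$. Takemura and Uglov \cite{TU,U} extended the wedge construction of \cite{KMS} to Fock spaces indexed by $\ell$-tuples of partitions, and Lam \cite{Lam2} pointed out that the Heisenberg action on these spaces defines higher level ribbon functions. That action is defined by straightening wedges. To our knowledge, no combinatorial rule for it has been given when $\ell>1$ and both $q$ and the charge are arbitrary. Uglov \cite{U} and Iijima \cite{Ii} treat charges that are far apart, where the problem reduces to level one. Yvonne \cite{Yv} computes the action on vacuum vectors, and Gerber \cite{Ge} determines the associated crystal.

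The known lattice models for these polynomials belong to level one. Corteel, Gitlin, Keating, and Meza \cite{CGKM} found a colored model for LLT polynomials, and Aggarwal, Borodin, and Wheeler \cite{ABW} placed it in a family with many more parameters. The super LLT polynomials were realized by Gitlin and Keating \cite{GK} and, on a lattice adapted to ribbons, by Curran, Frechette, Yost-Wolff, Zhang, and Zhang \cite{CFYZZ}. Earlier, Brubaker, Buciumas, Bump, and Gustafsson \cite{BBBG} had obtained a specialization by identifying metaplectic transfer matrices with operators on the $q$-Fock space. Our comparison of rows with wedges is in the spirit of theirs.

In this paper, we extend the main theorem of \cite{CFYZZ} to all levels and charges. We keep the ribbon lattice, but each strand now carries a subset of $\ell$ colors, and crossing strands may trade colors. We prove that the partition function is the level $\ell$ super LLT polynomial (Theorem \ref{main}) and that the model is solvable (Theorem \ref{ybe}). We then evaluate the Cauchy model with a braid attached (Theorem \ref{cauchy}), which for $\ell=1$ gives the formulas of \cite[Conjecture 7.5]{CFYZZ}. The proofs rest on one observation: each vertex, rectangular or diagonal, records how to pass between two factorizations in the wedge algebra. As a result, no Yang-Baxter equation has to be checked case by case.

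Section \ref{sec:background} states the facts about wedges that we take from \cite{U}. Section \ref{sec:heis} defines the polynomials and rewrites the Heisenberg operators as algebra homomorphisms. We build the model in Section \ref{sec:model}, prove its solvability in Section \ref{sec:solv}, and read off the Pieri rule in Section \ref{sec:pieri}. Section \ref{sec:cauchy} treats the Cauchy model.

\section{Background on Wedges and Fock Spaces}\label{sec:background}

Fix $n,\ell\geq1$ and a \emph{charge} $(s_1,\dots,s_\ell)\in\Z^\ell$. Let $q$ be an indeterminate, and put
\[ v=-q^{-1},\qquad \delta=q-q^{-1},\qquad [b]=\{1,\dots,b\}.\]
Our $q$ is the spin parameter of \cite{CFYZZ}, while $v$ is the parameter called $q$ in \cite{U}. We refer to elements of $[\ell]$ as \emph{colors} and to integers as \emph{columns}.

A multipartition $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ is encoded by placing a particle of color $b$ in column $\lambda^{(b)}_i+s_b-i+1$ for each $i\geq1$. Let $\lambda(c)\subseteq[\ell]$ be the set of colors in column $c$. Columns far to the west ($c\ll0$) are then \emph{full}, and columns far to the east are \emph{empty}.

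Let $\Lambda$ be Uglov's algebra of finite wedges, a graded associative algebra over $\Q(q)$. For $c=a+nj$ with $1\le a\le n$, we write $u_b[c]$ for his generator $u_{a+n(b-1)+n\ell j}$. A monomial is \emph{ordered} if its pairs $(c,b)$ strictly decrease in lexicographic order. For $I\subseteq[\ell]$, let $u_I[c]$ be the ordered product of the $u_b[c]$ with $b\in I$.

\begin{theorem}[{\cite[Proposition 3.16 and Sections 3--4]{U}}]\label{uglov}\leavevmode
\begin{enumerate}
\item The ordered monomials form a basis of $\Lambda$, with structure constants in $\Z[q^{\pm1}]$. At $q=1$, two generators anticommute if their columns are congruent modulo $n$, and commute otherwise.
\item We have $u_b[c]^2=0$, and $u_b[c]u_{b'}[c]=v\,u_{b'}[c]u_b[c]$ for $b<b'$. For $c<c'\leq c+n$,
\begin{equation}\label{local}
u_b[c]u_{b'}[c']=\varepsilon\cdot\begin{cases}
u_{b'}[c']u_b[c]& b>b',\\
q\,u_b[c']u_b[c]& b=b',\\
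u_{b'}[c']u_b[c]+\delta\,u_b[c']u_{b'}[c]& b<b',
\end{cases}
\end{equation}
where $\varepsilon=1$ if $c'<c+n$ and $\varepsilon=v$ if $c'=c+n$.
\item For $k\geq1$ there is a derivation $B_{-k}$ of $\Lambda$ with $B_{-k}u_b[c]=u_b[c+kn]$.
\item The $B_{-k}$ act on the Fock space, whose basis consists of the semi-infinite ordered monomials $|\lambda\rangle=\cdots u_{\lambda(c+1)}[c+1]\,u_{\lambda(c)}[c]\cdots$. To compute $B_{-k}|\lambda\rangle$, one applies the derivation to the factors in columns $\geq L$, for any sufficiently negative $L$.
\end{enumerate}
\end{theorem}

Part (2) is the case of Uglov's ordering rules in which the two columns are at distance at most $n$. He sorts generators by their single index. That order disagrees with ours only on pairs with $c<c'<c+n$ and $b>b'$, which commute, so the two bases coincide.

\section{Heisenberg Operators and Super LLT Polynomials}\label{sec:heis}

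Give the Fock space the inner product in which the $|\lambda\rangle$ are orthonormal. The $B_{-k}$ commute with one another, and we set
\[U(x)=\exp\Big(\sum_{k\geq1}\frac{x^k}{k}B_{-k}\Big).\]

\begin{defn}
For finite sets of variables $X$ and $Y$, the \emph{super LLT polynomial of level $\ell$} is
\[\G_{\lambda/\mu}(X/Y;q)=\Big\langle\prod_{x\in X}U(x)\prod_{y\in Y}U(y)^{-1}\cdot\mu,\ \lambda\Big\rangle.\]
\end{defn}

This polynomial is homogeneous of degree $(|\lambda|-|\mu|)/n$. For $Y=\emptyset$ it is the function that \cite{Lam2} attaches to this Fock space, and for $\ell=1$ it is the super LLT polynomial of \cite{Lam1,CFYZZ}.

\begin{lemma}\label{struct}\leavevmode
\begin{enumerate}
\item For an interval $C\subseteq\Z$, the ordered monomials with all columns in $C$ span a subalgebra $\Lambda_C$. Those with some column $\geq M$ span the right ideal $\J_M$ generated by the $u_b[c]$ with $c\geq M$.
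\item The translation $\tau:u_b[c]\mapsto u_b[c+1]$ is an automorphism of $\Lambda$.
\item For each polynomial $f(\zeta)=\sum f_k\zeta^k$ there is an algebra endomorphism $\s_f$ with $\s_f(u_b[c])=\sum f_k\,u_b[c+kn]$. The same holds for formal series in the variables $x$ whose coefficients are such polynomials. We have $\s_f\s_g=\s_{fg}$, and $U(x)=\s_{1/(1-x\zeta)}$ on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that a non-ordered product $u_b[c]u_{b'}[c']$ expands into ordered products whose columns lie in $[c,c']$ and sum to $c+c'$, and that the expansion is invariant under translation. For $c'-c\leq n$ this is Theorem \ref{uglov}(2). Otherwise, apply $B_{-1}$ to the expansion of $u_b[c]u_{b'}[c'-n]$. With colors suppressed, this writes $u[c]u[c']$ in terms of $u[c+n]u[c'-n]$ and of products $u[d+n]u[e]$ and $u[d]u[e+n]$ with $c\leq e\leq d\leq c'-n$. Each of these is ordered or has columns at distance less than $c'-c$, so the claim follows by induction.

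Applying such an expansion inside a word makes the word lexicographically larger without enlarging its range of columns. Hence straightening terminates, and (1) follows. Since ordered monomials are independent, these quadratic relations present $\Lambda$, which gives (2).

On quadratic tensors, $B_{-k}$ acts as $\zeta_1^k+\zeta_2^k$, where $\zeta_i$ shifts the $i$th factor by $n$ columns. These operators preserve the space of relations, and $f(\zeta_1)f(\zeta_2)$ is a polynomial in them. So $\s_f$ is well defined. The two identities in (3) compare algebra homomorphisms, and they hold on generators.
\end{proof}

It is convenient to write $\zeta=\xi^n$ and $\s_{\xi^ef(\zeta)}=\tau^e\s_f$. All spectral parameters below are independent indeterminates, and we extend scalars to include them.

\begin{lemma}\label{inj}
Let $C_1,\dots,C_k$ be finite intervals, and let $f_1,\dots,f_k$ be polynomials of the form $\xi^ef(\zeta)$ that do not involve $q$. If the elements $\xi^cf_j$, for $1\le j\le k$ and $c\in C_j$, are linearly independent, then the map
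\[\Lambda_{C_1}\otimes\cdots\otimes\Lambda_{C_k}\to\Lambda,\qquad a_1\otimes\cdots\otimes a_k\mapsto\s_{f_1}(a_1)\cdots\s_{f_k}(a_k)\]
is injective.
\end{lemma}

\begin{proof}
In the bases of ordered monomials, the matrix entries are Laurent polynomials in $q$, so it suffices to check the rank at $q=1$. There $\Lambda$ is a tensor product of $n$ exterior algebras, one for each residue of the column. The vectors $\s_{f_j}(u_b[c])$ are linearly independent, and each lies in a single tensor factor. Up to sign, our map sends the basis to distinct squarefree monomials in these vectors.
\end{proof}

\section{A Colored Ribbon Lattice Model}\label{sec:model}

We work on a square grid. A vertical edge is labelled by a subset of $[\ell]$, and a horizontal edge by an $n$-tuple of subsets. The labels around a vertex are denoted $N$, $S$, $W=(W_1,\dots,W_n)$ and $E=(E_1,\dots,E_n)$, following the compass. As in \cite{CFYZZ}, a \emph{straight} strand joins $W_{i+1}$ to $E_i$ for $i<n$. Particles travel south and east. They enter the column from $W_1$ and leave it along $E_n$, so they move in steps of $n$ columns.

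The weights are built from two ingredients. The first governs merging and splitting:
\[m(I,J)=\begin{cases}v^{\#\{(b,b')\in I\times J\,:\,b<b'\}}& I\cap J=\emptyset,\\ 0&\text{otherwise.}\end{cases}\]
By Theorem \ref{uglov}(2), $u_I[c]u_J[c]=m(I,J)\,u_{I\cup J}[c]$. The second governs a crossing at which one strand changes from $I$ to $I'$ and the other from $J$ to $J'$.

\begin{defn}
The \emph{crossing weight} $\rho(I,J;J',I')$ is zero unless $I\cup J=I'\cup J'$, $I\cap J=I'\cap J'$ and $|I|=|I'|$. In that case, put $h_b=|I\cap[b]|-|I'\cap[b]|$, and let $\rho$ be the product over $b\in[\ell]$ of the following factors.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|}
\hline
The color $b$ & Factor\\ \hline
is on neither strand & $1$\\
is on both strands & $q$\\
is on exactly one strand and stays there & $v^{h_b}$\\
is on exactly one strand and moves from $I$ to $J'$ & $1-q^{-2h_b}$\\
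is on exactly one strand and moves from $J$ to $I'$ & $q$\\ \hline
\end{tabular}
\end{center}
\end{defn}

Since also $h_b=|J'\cap[b]|-|J\cap[b]|$, the crossing weight is symmetric:
\begin{equation}\label{sym}
\rho(I,J;J',I')=\rho(J',I';I,J).
\end{equation}

\begin{defn}\label{weights}
Put $\gamma_H(k)=x^kq^{-k(k-1)}$ and $\gamma_V(k)=(-y)^k$. A vertex in a row of type $H(x)$ or $V(y)$ has weight
\begin{align*}
\wt_H(N,W;S,E)&=\gamma_H(|E_n|)\;m(N,W_1)\,m(E_n,S)\prod_{i=1}^{n-1}\rho(K_i,W_{i+1};E_i,K_{i+1}),\\
\wt_V(N,W;S,E)&=\gamma_V(|E_n|)\;m(E_n,K_n)\,m(K_1,W_1)\prod_{i=1}^{n-1}\rho(K_{i+1},W_{i+1};E_i,K_i).
\end{align*}
Here $K_1=N\sqcup W_1$ and $K_n=E_n\sqcup S$ in type $H$, while $N=E_n\sqcup K_n$ and $S=K_1\sqcup W_1$ in type $V$. The remaining $K_i$ are determined by conservation of colors at the crossings (Figure \ref{fig}). If no such sets exist, the weight is zero.
\end{defn}

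\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.75,>=stealth]
\draw[->,thick] (0,4.6) node[above]{$N$} -- (0,0.4) node[below]{$S$};
\draw[->] (-1.6,4) node[left]{$W_1$} -- (0,4);
\draw[->] (-1.6,3) node[left]{$W_2$} -- (1.6,3) node[right]{$E_1$};
\draw[->] (-1.6,2) node[left]{$W_3$} -- (1.6,2) node[right]{$E_2$};
\draw[->] (0,1) -- (1.6,1) node[right]{$E_3$};
\node[right] at (0,3.5){\small$K_1$};
\node[right] at (0,2.5){\small$K_2$};
\node[right] at (0,1.5){\small$K_3$};
\begin{scope}[xshift=8cm]
\draw[->,thick] (0,4.6) node[above]{$N$} -- (0,0.4) node[below]{$S$};
\draw[->] (0,4) -- (1.6,4) node[right]{$E_3$};
\draw[->] (-1.6,3) node[left]{$W_3$} -- (1.6,3) node[right]{$E_2$};
\draw[->] (-1.6,2) node[left]{$W_2$} -- (1.6,2) node[right]{$E_1$};
\draw[->] (-1.6,1) node[left]{$W_1$} -- (0,1);
\node[right] at (0,3.5){\small$K_3$};
\node[right] at (0,2.5){\small$K_2$};
\node[right] at (0,1.5){\small$K_1$};
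\end{scope}
\end{tikzpicture}
\caption{The inside of a vertex for $n=3$, in type $H$ (left) and type $V$ (right).}\label{fig}
\end{figure}

Every vertex of nonzero weight conserves the number of particles of each color. A vertex with $W$ and $E$ empty has weight $1$ if $N=S$, and weight $0$ otherwise.

\begin{defn}
Choose $L<M$ so that $\lambda$ and $\mu$ are full in columns $c<L$ and empty in columns $c\geq M$. The system $\mathcal B_{\lambda/\mu}(X/Y)$ has columns $L,\dots,M-1$. It has a row $H(x)$ for each $x\in X$ and a row $V(y)$ for each $y\in Y$, in any order. Column $c$ is labelled $\mu(c)$ at the top and $\lambda(c)$ at the bottom, and both sides are empty. The \emph{partition function} $Z$ is the sum, over all labellings of the interior edges, of the product of the vertex weights.
\end{defn}

\begin{theorem}\label{main}
For all $n,\ell\geq1$, every charge, and all multipartitions $\lambda,\mu$,
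\[Z\big(\mathcal B_{\lambda/\mu}(X/Y)\big)=\G_{\lambda/\mu}(X/Y;q).\]
\end{theorem}

\begin{rmk}
For $\ell=1$, the factor $m$ is $0$ or $1$, and an allowed crossing has weight $q$ or $1$ according to whether both strands are occupied. Drawing particles as up and left arrows, we recover the horizontal and vertical strip weights of \cite{CFYZZ}. Thus \cite[Theorem 4.1]{CFYZZ} is the case $\ell=1$.
\end{rmk}

We prove Theorem \ref{main} by showing that each vertex is an identity in $\Lambda$. We begin with crossings. The relations involved are those of the braiding on quantum exterior powers (see \cite{CKL}), and the height $h_b$ plays the part of the $q$-oscillator in \cite{BS}.

\begin{lemma}\label{cross}
If $c<c'<c+n$, then $u_I[c]\,u_J[c']=\sum_{I',J'}\rho(I,J;J',I')\,u_{J'}[c']\,u_{I'}[c]$.
\end{lemma}

\begin{proof}
Write $e_b=u_b[c]$ and $f_b=u_b[c']$. For a word $w$ in these letters, let $\alpha(w)$ and $\beta(w)$ count its $e$'s and its $f$'s. Define a linear operator $\partial$ on the free algebra by $\partial e_b=f_b$, $\partial f_b=0$ and
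\[\partial(ww')=v^{\beta(w')}(\partial w)w'+v^{\alpha(w)}w(\partial w').\]
If all colors in $w$ are less than $b$, then in $\Lambda$ we have
\begin{equation}\label{pass}
we_b=v^{\alpha(w)}e_bw,\qquad wf_b=v^{\beta(w)}f_bw+\delta\,e_b\,\partial w.
\end{equation}
For one letter this is Theorem \ref{uglov}(2), and the general case follows by induction on length. Put $(h)=1+v^2+\cdots+v^{2h-2}$, so that $(h)\delta=q(1-q^{-2h})$. If $w$ contains only $e$'s, induction on $h$ gives
\begin{equation}\label{power}
\partial^h(e_bw)=v^he_b\,\partial^hw+(h)f_b\,\partial^{h-1}w.
\end{equation}

For $h\geq0$, let $\Phi_b(h)$ be the image in $\Lambda$ of $\partial^h(e_{I\cap[b]})f_{J\cap[b]}$. By \eqref{pass} and \eqref{power},
\[\Phi_b(h)=\begin{cases}
\Phi_{b-1}(h)& b\notin I\cup J,\\
v^he_b\,\Phi_{b-1}(h)+(h)f_b\,\Phi_{b-1}(h-1)& b\in I\setminus J,\\
v^hf_b\,\Phi_{b-1}(h)+\delta\,e_b\,\Phi_{b-1}(h+1)& b\in J\setminus I,\\
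q\,f_be_b\,\Phi_{b-1}(h)& b\in I\cap J.
\end{cases}\]
The last case uses $e_b^2=f_b^2=0$, $e_bf_b=qf_be_b$ and $qv^{2h}+(h)\delta=q$.

Now iterate from $\Phi_\ell(0)=e_If_J$ down to $\Phi_0(h)$, which is $1$ for $h=0$ and zero otherwise. Each resulting word has decreasing colors, so it equals some $f_{J'}e_{I'}$ by the first case of \eqref{local}. The value of $h$ at color $b$ is then $h_b$. Equally many colors move in the two directions, so we may pair each factor $(h_b)$ with a factor $\delta$, and the coefficient is $\rho(I,J;J',I')$. The iteration produces exactly the terms with all $h_b\geq0$. In any other term some color moves from $I$ to $J'$ with $h_b=0$, and $\rho$ vanishes.
\end{proof}

\begin{lemma}\label{split}
Write $e_I=u_I[0]$ and $g_I=u_I[n]$. With all sums taken over $I\sqcup J=K$,
\begin{align}
\s_{\alpha+\beta\zeta}(e_K)&=\sum\beta^{|I|}\alpha^{|J|}\,m(I,J)\,g_Ie_J,\label{s1}\\
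e_K&=\sum\gamma_H(|I|)\,m(I,J)\,g_I\,\s_{1-x\zeta}(e_J),\label{s2}\\
g_K&=\sum\gamma_H(|J|)\,m(I,J)\,\s_{\zeta-x}(e_I)\,e_J.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
Expand the ordered product of the $\alpha e_b+\beta g_b$ and use $e_bg_{b'}=v\,g_{b'}e_b$ for $b>b'$. This gives \eqref{s1}. Substitute it into the right side of \eqref{s2}. The coefficient of $g_Fe_{K\setminus F}$ becomes $x^{|F|}m(F,K\setminus F)$ times
\[\sum_{I\subseteq F}(-1)^{|F\setminus I|}v^{|I|(|I|-1)}m(I,F\setminus I)^2=\prod_{b\in F}\big(v^{2\#\{b'\in F\,:\,b'>b\}}-1\big).\]
The product is $1$ for $F=\emptyset$. Otherwise its factor at $b=\max F$ vanishes, which proves \eqref{s2}. In \eqref{s3}, the coefficient of $g_{K\setminus F}e_F$ is $x^{|F|}m(K\setminus F,F)$ times the same product with $b'<b$ in place of $b'>b$.
\end{proof}

Let $A=\Lambda_{[0,n-1]}$, an algebra of dimension $2^{n\ell}$. To each type of row we attach two polynomials $p,r$ and a basis $\{\eta_W\}$ of $A$ indexed by horizontal labels.
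\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Row & $p$ & $r$ & $\eta_W$\\ \hline
$H(x)$ & $1$ & $1-x\zeta$ & $u_{W_1}[0]\,u_{W_2}[1]\cdots u_{W_n}[n-1]$\\
$V(y)$ & $1-y\zeta$ & $1$ & $u_{W_n}[n-1]\cdots u_{W_2}[1]\,u_{W_1}[0]$\\ \hline
\end{tabular}
\end{center}
In type $H$, these elements form a basis by Lemma \ref{inj}.

\begin{prop}\label{vertex}
For a row of either type,
\[\s_p(u_N[0])\,\eta_W=\sum_{S,E}\wt(N,W;S,E)\;\tau(\eta_E)\,\s_r(u_S[0]).\]
\end{prop}

\begin{proof}
In type $H$, the first two factors on the left multiply to $m(N,W_1)u_{K_1}[0]$. Move this element to the right, using Lemma \ref{cross} for $i=1,\dots,n-1$:
\[u_{K_i}[0]\,u_{W_{i+1}}[i]=\sum\rho(K_i,W_{i+1};E_i,K_{i+1})\,u_{E_i}[i]\,u_{K_{i+1}}[0].\]
Then expand $u_{K_n}[0]$ by \eqref{s2}, with $I=E_n$ and $J=S$. The product of the coefficients is $\wt_H$.

In type $V$, first expand $\s_p(u_N[0])$ by \eqref{s1}, with $I=E_n$ and $J=K_n$. Move $u_{K_n}[0]$ past $u_{W_{i+1}}[i]$ for $i=n-1,\dots,1$, and finally multiply $u_{K_1}[0]$ by $u_{W_1}[0]$. The product of the coefficients is $\wt_V$.
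\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose we add a full column on the west. By conservation, all of its horizontal edges are empty, so it has weight $1$. We may therefore take $L$ as negative as we like. For a labelling $\kappa$ of the columns $L,\dots,M-1$, let $u_\kappa$ be the corresponding ordered monomial. Only finitely many multipartitions occur up to any given degree. So by Theorem \ref{uglov}(4) and Lemma \ref{struct}(3), $\G_{\lambda/\mu}$ is the coefficient of $u_\lambda$ in $\big(\prod\s_{p/r}\big)(u_\mu)$, where the product runs over the rows.

Consider one row, with top $\kappa$ and empty west side. Apply the translates of Proposition \ref{vertex} at $c=L,\dots,M-1$ in turn. We obtain
\[\s_p(u_\kappa)=\sum_{\kappa',E}Z(\kappa,\kappa',E)\,\tau^M(\eta_E)\,\s_r(u_{\kappa'}),\]
where $Z(\kappa,\kappa',E)$ is the partition function of the row with bottom $\kappa'$ and east label $E$. The terms with $E$ nonempty lie in $\J_M$, and every $\s_f$ preserves $\J_M$. Applying $\s_{1/r}$ gives
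\[\s_{p/r}(u_\kappa)\equiv\sum_{\kappa'}Z(\kappa,\kappa',\emptyset)\,u_{\kappa'}\pmod{\J_M}.\]
The $u_{\kappa'}$ are independent modulo $\J_M$ by Lemma \ref{struct}(1). Composing these congruences over all rows proves the theorem.
\end{proof}

\section{Solvability of the Colored Model}\label{sec:solv}

We obtain the $R$-vertices as transition matrices between factorizations, a general device familiar for instance from \cite{MO}. It lets us treat rows and columns on an equal footing.

\begin{defn}
A \emph{line} $i$ is a triple $(A_i,p_i,r_i)$, where $A_i=\Lambda_C$ for a finite interval $C$, and $p_i,r_i$ are polynomials as in Lemma \ref{inj}. A row gives the line $(A,p,r)$. A column gives the line $(\Lambda_{\{0\}},\xi,1)$, which we denote by $0$. For two lines, put
\[\Theta_{ij}:A_i\otimes A_j\to\Lambda,\qquad a\otimes a'\mapsto\s_{p_j}(a)\,\s_{r_i}(a').\]
An \emph{exchange map} is a linear map $R_{ij}:A_i\otimes A_j\to A_j\otimes A_i$ with $\Theta_{ji}R_{ij}=\Theta_{ij}$.
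\end{defn}

Proposition \ref{vertex} says that the weights of a row $i$ are the matrix entries of an exchange map $R_{0i}$. The Yang-Baxter equation for an ordered triple of lines $(i,j,k)$ is
\begin{equation}\label{YBE}
(R_{jk}\otimes1)(1\otimes R_{ik})(R_{ij}\otimes1)=(1\otimes R_{ij})(R_{ik}\otimes1)(1\otimes R_{jk}).
\end{equation}
For the triple $(0,i,j)$, the left side is a column with row $i$ above row $j$ and an $R$-vertex on the east. On the right side, the $R$-vertex is on the west and the rows have traded places.

Suppose that $A_i=A_j=A$, that the four polynomials have degree at most $1$ in $\zeta$, and that $p_i$ and $r_j$ are linearly independent. We then call $(i,j)$ \emph{admissible}. In this case both $\Theta_{ij}$ and $\Theta_{ji}$ take values in $\Lambda_{[0,2n-1]}$, and $\Theta_{ji}$ is a bijection onto it by Lemma \ref{inj} and a dimension count. So there is a unique exchange map,
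\begin{equation}\label{Rdef}
R_{ij}=\Theta_{ji}^{-1}\Theta_{ij}.
\end{equation}
It conserves the number of particles and fixes $1\otimes1$. Pairs of rows of types $(H,H)$, $(V,V)$ and $(V,H)$ are all admissible.

\begin{theorem}\label{ybe}
For all $n,\ell\geq1$, the maps \eqref{Rdef} satisfy the Yang-Baxter equation
\begin{enumerate}
\item for $(0,i,j)$, whenever $(i,j)$ is an admissible pair of rows, and
\item for $(i,j,k)$, whenever the pairs $(i,j)$, $(i,k)$ and $(j,k)$ are admissible.
\end{enumerate}
\end{theorem}

The proof uses the map
\[\Theta_{ijk}(a\otimes a'\otimes a'')=\s_{p_jp_k}(a)\,\s_{r_ip_k}(a')\,\s_{r_ir_j}(a'').\]

\begin{lemma}\label{hex}
If $\Theta_{kji}$ is injective, then any exchange maps $R_{ij},R_{ik},R_{jk}$ satisfy \eqref{YBE}.
\end{lemma}

\begin{proof}
The $\s_f$ are commuting algebra homomorphisms, so
\[\Theta_{ijk}(a\otimes a'\otimes a'')=\s_{p_k}\big(\Theta_{ij}(a\otimes a')\big)\,\s_{r_ir_j}(a'')=\s_{p_jp_k}(a)\,\s_{r_i}\big(\Theta_{jk}(a'\otimes a'')\big).\]
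Hence $\Theta_{jik}(R_{ij}\otimes1)=\Theta_{ijk}=\Theta_{ikj}(1\otimes R_{jk})$, and likewise for the other orderings. Composing either side of \eqref{YBE} with $\Theta_{kji}$ therefore gives $\Theta_{ijk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ybe}]
We check injectivity with Lemma \ref{inj}. In (1), the relevant polynomials are $\xi^cp_i$ and $\xi^cr_j$ for $1\leq c\leq n$, together with $r_ir_j$. The first $2n$ are independent and divisible by $\xi$, and the last has constant term $1$.

In (2), it suffices to show that $p_ip_j$, $p_ir_k$ and $r_jr_k$ are independent. Regard them as binary quadratic forms. The first two are independent and vanish at the zero of $p_i$ on the projective line. The third does not vanish there.
\end{proof}

\begin{rmk}
By Proposition \ref{vertex}, a block of $n$ adjacent columns behaves as the line $(A,\zeta,1)$. Part (2) shows that the model remains solvable when each block is replaced by $(A,\zeta-\alpha,1-\beta\zeta)$, with its own parameters $\alpha$ and $\beta$. This provides, at every level, an analogue of the column parameters of \cite{ABW}.
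\end{rmk}

\section{Pieri Rules}\label{sec:pieri}

Write $U(x)=\sum U_kx^k$ and $U(-x)^{-1}=\sum\widetilde U_kx^k$. At level one, these operators add horizontal and vertical ribbon strips \cite{LLT}. The one-row case of Theorem \ref{main} extends that rule to every level.

\begin{cor}
Let $|\lambda|=|\mu|+kn$. Then $\langle U_k\cdot\mu,\lambda\rangle$ is the partition function of the single row $H(1)$ with top $\mu$, bottom $\lambda$ and empty sides. Likewise, $\langle\widetilde U_k\cdot\mu,\lambda\rangle$ is the partition function of the single row $V(-1)$.
\end{cor}

\begin{example}
Let $n=\ell=2$, with charge $(1,0)$ and $\mu=(\emptyset,\emptyset)$. Then column $1$ contains only color $1$, and the columns to its west are full. Color $2$ may leave column $0$ with weight $m(\{2\},\{1\})=1$. In column $1$ it either passes color $1$, with weight $1$, or trades with it, with weight $(1-q^{-2})q=\delta$. These two states give $\lambda=(\emptyset,(2))$ and $\lambda=((1),(1))$. Adding the other three states, we find
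\[U_1|\emptyset,\emptyset\rangle=|(2),\emptyset\rangle-|(1,1),\emptyset\rangle+\delta\,|(1),(1)\rangle+|\emptyset,(2)\rangle-|\emptyset,(1,1)\rangle.\]
So at higher level a ribbon may be divided among several components, and negative terms cannot be avoided.
\end{example}

\section{The Cauchy Lattice Model}\label{sec:cauchy}

We now add \emph{transposed} rows $\widetilde H(x)$ and $\widetilde V(y)$, in which particles travel west. Their weights are
\[\widetilde\wt(N,W;S,E)=\wt(S,W;N,E).\]
For $\ell=1$ this is the alternate model of \cite{CFYZZ}. By Theorem \ref{main}, a stack of transposed rows with top $\lambda$, bottom $\mu$ and empty sides has partition function $\G_{\lambda/\mu}$.

We regard $\widetilde H(x)$ as the line $(A,\zeta-x,\zeta)$ and $\widetilde V(y)$ as the line $(A,\zeta,\zeta-y)$. For both we use the basis $\widetilde\eta_W=\eta_W\prod_i\gamma(|W_i|)$, where $\eta$ and $\gamma$ belong to the corresponding ordinary row.

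\begin{prop}\label{tvertex}
The weights of a transposed row $d$ define an exchange map $R_{d0}$. That is,
\[\tau(\widetilde\eta_E)\,\s_{r_d}(u_N[0])=\sum_{S,W}\widetilde\wt(N,W;S,E)\;\s_{p_d}(u_S[0])\,\widetilde\eta_W.\]
\end{prop}

\begin{proof}
First use the basis $\eta$. In type $\widetilde H$, multiply $u_{E_n}[n]$ by $u_N[n]$. Move the result to the left past $u_{E_i}[i]$ for $i=n-1,\dots,1$ using Lemma \ref{cross}, and expand it by \eqref{s3} with $I=S$ and $J=W_1$. In type $\widetilde V$, expand $\s_{\zeta-y}(u_N[0])$ by \eqref{s1} with $I=K_1$ and $J=W_1$. Move $u_{K_1}[n]$ to the left past $u_{E_i}[i]$ for $i=1,\dots,n-1$, and multiply by $u_{E_n}[n]$.

By \eqref{sym}, the coefficient in both cases is $\wt(S,W;N,E)$ with $\gamma(|W_1|)$ in place of $\gamma(|E_n|)$. Since $|E_i|=|W_{i+1}|$ for $i<n$, passing to the basis $\widetilde\eta$ restores the factor $\gamma(|E_n|)$.
\end{proof}

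\begin{theorem}\label{mixed}
Let $d$ be a transposed row and $i$ an ordinary row. Then $(d,i)$ is admissible, and the Yang-Baxter equation holds for $(d,0,i)$. Each entry of $R_{di}$ is a power series in the spectral parameters divided by a monomial.
\end{theorem}

\begin{proof}
Set the spectral parameters to zero. Then $p_d=\zeta$ and $r_i=1$, so $\Theta_{id}(a\otimes a')=\s_\zeta(a)a'$ is bijective onto $\Lambda_{[0,2n-1]}$. This gives admissibility, and shows that $\Theta_{id}^{-1}$ has power series entries in the bases of ordered monomials. The denominators come only from $\widetilde\eta$.

For $\Theta_{i0d}$, the polynomials in Lemma \ref{inj} are $\xi^cp_d$ for $1\le c\le n$, then $r_ip_d$, and $\xi^cr_i$ for $0\le c<n$. They specialize to $1,\xi,\dots,\xi^{2n}$ in some order, so they are independent and Lemma \ref{hex} applies.
\end{proof}

In this equation, $R_{di}$ lies to the east when the ordinary row is on top, and to the west when the transposed row is on top. To include the weights of \cite{CFYZZ}, we allow the opposite arrangement too. By a \emph{mixed solution} we mean $R$-vertex weights for all pairs $(d,i)$ that satisfy the Yang-Baxter equation in one of these two arrangements, conserve the number of particles, and are power series divided by monomials.

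\begin{defn}
Take ordinary rows with parameters $X/Y$ and transposed rows with parameters $X'/Y'$, on the columns $-M,\dots,M$, with top $\mu$ and bottom $\nu$. Given a mixed solution, attach on the appropriate side the braid in which each ordinary row crosses each transposed row once. Make all outer horizontal labels empty. Let $Z^+_M$ be the partition function when the ordinary rows are on top, and $Z^-_M$ the partition function when the transposed rows are on top. Let $z_\emptyset$ be the partition function of the braid alone, with empty boundary.
\end{defn}

Moving the braid through the lattice gives $Z_M^+=Z_M^-$. Put
\[\varphi(t)=\prod_{a=0}^{n-1}\prod_{b=0}^{\ell-1}(1-q^{2a-2b}t),\qquad
\Pi=\frac{\prod_{x,y'}\varphi(xy')\prod_{y,x'}\varphi(yx')}{\prod_{x,x'}\varphi(xx')\prod_{y,y'}\varphi(yy')}.\]
Limits below are taken degree by degree in the spectral parameters.

\begin{theorem}\label{cauchy}
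For every mixed solution,
\begin{align}
\lim_{M\to\infty}Z^+_M&=z_\emptyset\sum_\lambda\G_{\lambda/\mu}(X/Y;q)\,\G_{\lambda/\nu}(X'/Y';q),\label{plus}\\
\lim_{M\to\infty}Z^-_M&=z_\emptyset\,\Pi\sum_\lambda\G_{\nu/\lambda}(X/Y;q)\,\G_{\mu/\lambda}(X'/Y';q).\label{minus}
\end{align}
In particular, the sum in \eqref{plus} is $\Pi$ times the sum in \eqref{minus}.
\end{theorem}

The last assertion is the Cauchy identity. It can also be deduced from Uglov's Heisenberg relations by the operator method of \cite{Lam2,CFYZZ}, and for $\ell=1$ there is a vertex model proof in \cite{GK}. Our proof does not use the Heisenberg relations. The obstacle noted in \cite{CFYZZ} is that in $Z_M^-$ particles can loop through the braid, and the next lemma sums these loops.

\begin{lemma}\label{loops}
Place $d=\widetilde V(y)$ above $i=H(x)$ on at least $n$ columns, full at the top and the bottom. Attach $R_{di}$ on the west, and make the outer horizontal labels empty. Then the partition function is $\varphi(xy)$.
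\end{lemma}

\begin{proof}
In the lower row $S$ is full, so $E_n=\emptyset$ at every vertex. Hence that row carries no particles east of the first $n$ columns. By conservation, neither does the upper row. We may therefore assume that the columns are $0,\dots,n-1$.

Let $\omega$ be the ordered product of all $n\ell$ generators of $A$, and let $A_+$ be the part of $A$ of positive degree. Because $\Theta_{id}$ is bijective,
\[\Lambda_{[0,2n-1]}=\s_\zeta(A)\oplus\mathcal I,\qquad\text{where }\ \mathcal I=\s_\zeta(A)\,\s_{1-x\zeta}(A_+)=\Lambda_{[0,2n-1]}\,\s_{1-x\zeta}(A_+).\]
In particular, $\mathcal I$ is a left ideal. Congruences below are modulo $\mathcal I$.

We follow the particles through the diagram. The upper row produces a tensor $\sum a_k\otimes a'_k$ of bottom and west labels, and $\s_{\zeta-y}(\omega)=\sum\s_\zeta(a_k)a_k'$ by Proposition \ref{tvertex}. The $R$-vertex has empty outer labels, so it turns $a_k'$ into the element $g_k\in A$ with $a'_k\equiv\s_\zeta(g_k)$. By Proposition \ref{vertex}, the lower row then contributes the coefficient of $1\otimes\omega$ in $\Theta_{id}^{-1}(\sum a_kg_k)$.

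Now $\sum a_kg_k$ has degree $n\ell$, so it equals $z\omega$ for a scalar $z$. The coefficient of $1\otimes\omega$ in $\Theta_{id}^{-1}(\omega)$ is the weight of a full row with empty sides, which is $1$. So $z$ is the partition function, and it is characterized by
\[\s_{\zeta-y}(\omega)\equiv z\,\s_\zeta(\omega).\]

To compute $z$, we build $\omega$ from the right one generator at a time. Let
\[u=u_b[c],\qquad a=u_{[b-1]}[c]\,u_{[\ell]}[c-1]\cdots u_{[\ell]}[0].\]
By Lemma \ref{cross}, one particle crosses a full column with weight $q$ and keeps its color. Together with Theorem \ref{uglov}(2), this gives
\[u\,\s_\zeta(a)=v^{b-1}q^c\,\s_\zeta(a)\,u,\qquad a\,u=v^{b-1}q^c\,u\,a.\]
Also $\s_\zeta(a)u\equiv x\,\s_\zeta(au)$ by the definition of $\mathcal I$. Hence $u\,\s_\zeta(a)\equiv x\,q^{2c-2(b-1)}\s_\zeta(ua)$. If $\s_{\zeta-y}(a)\equiv z_a\s_\zeta(a)$, then, since $\mathcal I$ is a left ideal,
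\[\s_{\zeta-y}(ua)\equiv z_a\big(\s_\zeta(u)-yu\big)\s_\zeta(a)\equiv z_a\big(1-q^{2c-2(b-1)}xy\big)\s_\zeta(ua).\]
Taking the product over $0\le c<n$ and $1\le b\le\ell$ gives $z=\varphi(xy)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
By a \emph{cut} we mean a vertical line between two columns. In every row, the degree of the weight is the sum of $|E_n|$ over its vertices. Moreover, $|E_i|$ in column $c$ equals $|E_n|$ in column $c-n+i$, when that column is present. So a state in which each of $k$ consecutive cuts is crossed by a particle has degree at least $k/n-O(1)$.

We first prove \eqref{plus}. Let $\lambda$ be the labelling between the two stacks of rows. Let $t(c)$ count the particles of the ordinary rows on the cut east of column $c$, so that
\[t(c)-t(c-1)=|\mu(c)|-|\lambda(c)|.\]
Thus $t$ weakly increases where $\mu$ is full and weakly decreases where $\mu$ is empty. If $t>0$ next to the braid, on either side, then $t>0$ on $M-O(1)$ consecutive cuts. Such states disappear in the limit. In all other states, conservation forces the whole boundary of the braid to be empty, and Theorem \ref{main} gives \eqref{plus}.

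Next consider only the rows $H(x)$ and $\widetilde V(y')$, with the solution of Theorem \ref{mixed}, so that $z_\emptyset=1$. Fix a cut west of which $\mu$ and $\nu$ are full. In $Z^-_M$, if a particle of the transposed row crosses this cut, then the same count shows that every cut further west is crossed. These states again disappear in the limit. In the remaining states, conservation shows that both rows are empty at the cut. The western piece contributes $\varphi(xy')$ by Lemma \ref{loops}, and the eastern piece contributes the sum in \eqref{minus}. No term of that sum is lost: particles in ordinary rows only move east, so if $\G_{\mu/\lambda}\neq0$, then $\lambda$ is full west of the cut and empty east of the last particle of $\mu$.

Let $D(t)$ be the transpose of $U(t)$. Since $Z_M^+=Z_M^-$ for all $\mu$ and $\nu$, we have shown that
\[D(y')^{-1}U(x)=\varphi(xy')\,U(x)\,D(y')^{-1}.\]
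This relation determines the scalar by which each $D(t')^{\pm1}$ commutes with each $U(t)^{\pm1}$. Moving $\prod D(x')\prod D(y')^{-1}$ past $\prod U(x)\prod U(y)^{-1}$ produces the factor $\Pi$, which proves the Cauchy identity. For an arbitrary mixed solution, \eqref{minus} now follows from \eqref{plus} and $Z_M^-=Z_M^+$.
\end{proof}

\begin{rmk}
For $\ell=1$, \cite[Theorem 7.3]{CFYZZ} provides a mixed solution with $z_\emptyset=\prod_{y,y'}\varphi(yy')$. With it, \eqref{minus} and \eqref{plus} are the two formulas of \cite[Conjecture 7.5]{CFYZZ}. Here the infinite lattice is read as a limit of finite ones, and the two alphabets in the first conjectured sum are interchanged, as \cite[Theorem 3.2]{CFYZZ} requires. That paper also remarks that no algebraic source was known for its mixed $R$-vertices. Formula \eqref{Rdef} produces mixed and unmixed solutions in the same way, although we have not compared its entries with the tables given there.
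\end{rmk}

\end{document}
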